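\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Refl}{Ref}
\DeclareMathOperator{\ran}{Ran}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fI}{\mathfrak{I}}

\begin{document}

\title{Preimages under bimodule projections and reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eleftherakis and Todorov that the
weak* closed sum of a reflexive masa-bimodule and a finite intersection of
decomposable masa-bimodules is reflexive. We identify the sum as an
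intersection of preimages of the first summand under idempotents. This
yields both reflexivity and their intersection formula, in the full
generality of dual Banach spaces. The passage to masa-bimodules is
elementary, and needs neither the theory of supports nor the representation
theorem for Schur multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of W. Arveson \cite{a}, problems of spectral synthesis have
been studied through bimodules over maximal abelian selfadjoint algebras
(masa-bimodules). The relevant property of these spaces is reflexivity. For
Hilbert spaces $H_1$ and $H_2$ and a subspace
$\cl S\subseteq\cl B(H_1,H_2)$, put
$$\Refl\cl S=\{T\in\cl B(H_1,H_2): T\xi\in\overline{\cl S\xi}
\mbox{ for every }\xi\in H_1\};$$
one calls $\cl S$ \emph{reflexive} when $\Refl\cl S=\cl S$ \cite{ls}. Such
spaces are weak* closed, and any intersection of them is again reflexive.
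The union problem for synthetic sets led G. K. Eleftherakis and
I. G. Todorov \cite{et} to the following question.

\begin{question}\label{q}
For which pairs of reflexive spaces $\cl U$ and $\cl V$ is the weak* closure
of $\cl U+\cl V$ reflexive?
\end{question}

Their main theorem provides a large class of such pairs: $\cl U$ may be any
reflexive masa-bimodule, and $\cl V$ any finite intersection of
\emph{decomposable} masa-bimodules, for instance a masa-bimodule of finite
width. It comes with the formula
$$\overline{\cl U+\cap_{j=1}^k\cl V_j}^{w^*}
=\cap_{j=1}^k\overline{\cl U+\cl V_j}^{w^*},$$
in which the $\cl V_j$ are decomposable and the masa-bimodule $\cl U$ need
only be weak* closed. The theorem is stated for dual Banach spaces in
\cite[Theorem 2.10]{et} and for masa-bimodules in \cite[Corollary 3.5]{et}.
We prove both versions, as Theorems \ref{th_main} and \ref{th_masa}.

The only earlier proof that we know is the original one; the subsequent
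papers on tensor products \cite{et2} and on hyperreflexivity \cite{elt}
quote the results of \cite{et}. That proof computes the reflexive hull of a
sum for three successively larger classes of summands. It then establishes
the intersection formula separately, by an induction whose step rests on a
second induction. Finally, the transfer to masa-bimodules uses the
Haagerup--Smith representation of bimodule maps, the symbol calculus of
A. Katavolos and V. Paulsen \cite{kp}, and the description of reflexive
masa-bimodules by their supports \cite{eks}, \cite{st}.

Our argument starts from a space that is a priori larger than both sides of
the formula, namely the intersection of the preimages $\theta^{-1}(\cl U)$
over all bimodule projections $\theta$ that annihilate one of the $\cl V_j$.
One lemma, applied $k$ times, places this space inside the smaller side. The
formula follows, and so does reflexivity, because preimages of reflexive
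masa-bimodules are reflexive. No intermediate classes of summands are
needed, and no reflexive hull of a sum is computed. The three-term splitting
and the cluster point in Lemma \ref{l_key}, as well as the descending
induction, come from the proof of \cite[Lemma 2.9]{et}. What is new is the
space to which they are applied, which makes the remaining steps
unnecessary.

Section \ref{s_abs} contains the proof for dual Banach spaces. In Section
\ref{s_masa} we obtain everything we need about bimodule projections from a
single elementary lemma. Its use of the separability of $\ell^2$ to produce
rectangles adapts an argument of Arveson, which was applied to bimodule
projections in \cite{kp}; see also \cite[Section 7]{lev}. The proofs of
Theorems \ref{th_main} and \ref{th_masa} rely only on textbook functional
analysis.

\section{The abstract setting}\label{s_abs}

Throughout this section $\cl X$ is a dual Banach space, and closures,
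cluster points and continuity refer to its weak* topology. We fix a Boolean
algebra $\fC$ of commuting continuous linear idempotents on $\cl X$. Thus
$\id\in\fC$, and if $\phi,\psi\in\fC$ then $\phi\psi=\psi\phi$ and
$\phi^\perp=\id-\phi$ belong to $\fC$. The following notions are those of
\cite[Definitions 2.1 and 2.6]{et}.

\begin{definition}\label{d}
(i) A subspace $\cl Y\subseteq\cl X$ is \emph{$\fC$-invariant} if every
member of $\fC$ maps it into itself.

(ii) We write $\Refl_{\fC}\cl Y$ for the intersection of those kernels
$\ker\theta$, $\theta\in\fC$, which contain $\cl Y$, and call $\cl Y$
\emph{$\fC$-reflexive} if $\Refl_{\fC}\cl Y=\cl Y$.

(iii) A closed subspace $\cl V\subseteq\cl X$ is \emph{$\fC$-decomposable}
if there are sequences $(\phi_n)$ and $(\psi_n)$ in $\fC$ for which
\begin{itemize}
\item[(a)] $\sup_n\|\phi_n\|<\infty$;
\item[(b)] $\cl V\subseteq\ran\phi_n+\ran\psi_n$ for all $n$;
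\item[(c)] $\ran\psi_n\subseteq\cl V$ for all $n$;
\item[(d)] $\cl V$ contains all cluster points of all sequences $(x_n)$ with
$x_n\in\ran\phi_n$.
\end{itemize}
\end{definition}

The $\fC$-reflexive subspaces are exactly the intersections of kernels of
members of $\fC$. Since these maps are continuous and commute, such
subspaces are closed and $\fC$-invariant.

\begin{lemma}\label{l_key}
Let $\cl V$, $\cl N$ and $\cl Z$ be closed subspaces of $\cl X$, where
$\cl V$ is $\fC$-decomposable and $\cl N$ is $\fC$-invariant. Suppose that
$\cl N\cap\cl V\subseteq\cl Z$, and that $\theta(\cl N)\subseteq\cl Z$ for
every $\theta\in\fC$ which annihilates $\cl V$. Then $\cl N\subseteq\cl Z$.
\end{lemma}

\begin{proof}
Let $x\in\cl N$ and, with $\phi_n$ and $\psi_n$ as in Definition \ref{d},
write
$$x-\phi_n(x)=\psi_n\phi_n^\perp(x)+\psi_n^\perp\phi_n^\perp(x).$$
The first term on the right lies in $\cl N\cap\cl V$ by (c), and
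$\psi_n^\perp\phi_n^\perp$ annihilates $\cl V$ by (b). Hence
$x-\phi_n(x)\in\cl Z$ for all $n$. By (a), the sequence $(\phi_n(x))$ has a
cluster point $z$, and then $x-z\in\cl Z$. As the sequence lies in $\cl N$,
(d) gives $z\in\cl N\cap\cl V\subseteq\cl Z$. Thus $x\in\cl Z$.
\end{proof}

The choice $\cl N=\Refl_{\fC}\cl V$, $\cl Z=\cl V$ shows that a
$\fC$-decomposable subspace $\cl V$ is $\fC$-reflexive, and therefore
$\fC$-invariant.

\begin{theorem}\label{th_main}
Suppose that $\cl V_1,\dots,\cl V_k\subseteq\cl X$ are $\fC$-decomposable,
and let $\Theta$ be the set of all $\theta\in\fC$ that annihilate at least
one of them. For every closed $\fC$-invariant subspace $\cl Y$,
\begin{equation}\label{eq_main}
\overline{\cl Y+\cap_{j=1}^k\cl V_j}
=\bigcap_{j=1}^k\overline{\cl Y+\cl V_j}
=\bigcap_{\theta\in\Theta}\theta^{-1}(\cl Y).
\end{equation}
This space is $\fC$-reflexive whenever $\cl Y$ is.
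\end{theorem}

\begin{proof}
Denote the first space in (\ref{eq_main}) by $\cl Z$ and the last by
$\cl N_0$. Each $\theta^{-1}(\cl Y)$ is closed, is $\fC$-invariant by
commutativity, and contains $\cl Y$. It also contains $\cl V_j$ if $\theta$
annihilates $\cl V_j$. Hence
$$\cl Z\subseteq\cap_{j=1}^k\overline{\cl Y+\cl V_j}\subseteq\cl N_0.$$
The spaces $\cl N_j=\cl N_{j-1}\cap\cl V_j$, $j=1,\dots,k$, are closed and
$\fC$-invariant, and every $\theta\in\Theta$ maps $\cl N_0$ into
$\cl Y\subseteq\cl Z$. So Lemma \ref{l_key}, applied to $\cl V_j$,
$\cl N_{j-1}$ and $\cl Z$, says that
$$\cl N_j\subseteq\cl Z\ \Longrightarrow\ \cl N_{j-1}\subseteq\cl Z.$$
Since $\cl N_k\subseteq\cap_{j=1}^k\cl V_j\subseteq\cl Z$, we obtain
$\cl N_0\subseteq\cl Z$, which proves (\ref{eq_main}).

If $\cl Y=\cap_i\ker\tau_i$ with $\tau_i\in\fC$, then
$\cl N_0=\cap_{\theta\in\Theta}\cap_i\ker(\tau_i\theta)$ is $\fC$-reflexive.
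\end{proof}

\noindent{\bf Remark.} The hull formula of \cite[Theorem 2.8]{et}, a step
in the original proof, is now a consequence. For
$\cl V=\cap_{j=1}^k\cl V_j$, the space $\overline{\Refl_{\fC}\cl Y+\cl V}$
is $\fC$-reflexive and lies between $\cl Y+\cl V$ and
$\Refl_{\fC}(\cl Y+\cl V)$, so it equals the latter.

\section{The case of masa-bimodules}\label{s_masa}

Let $H_1=L^2(X,\mu)$ and $H_2=L^2(Y,\nu)$ be separable, with $\mu$ and $\nu$
$\sigma$-finite, and let $\cl D_1$ and $\cl D_2$ be their multiplication
masas. Passing to equivalent measures, we assume that $\mu$ and $\nu$ are
finite. For measurable $\alpha\subseteq X$ and $\beta\subseteq Y$, we denote
by $P_\alpha\in\cl D_1$ and $Q_\beta\in\cl D_2$ the operators of
multiplication by $\chi_\alpha$ and $\chi_\beta$.

A \emph{masa-bimodule} is a subspace $\cl U\subseteq\cl B(H_1,H_2)$ with
$\cl D_2\,\cl U\,\cl D_1\subseteq\cl U$. Let $\fI$ be the set of
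\emph{bimodule projections}, by which we mean weak* continuous linear
idempotents $\Phi$ on $\cl B(H_1,H_2)$ such that $\Phi(BTA)=B\Phi(T)A$ for
all $T$ and all $A\in\cl D_1$, $B\in\cl D_2$. The Schur idempotents of
\cite{et} clearly belong to $\fI$. (They exhaust it, but we shall not use
this.)

\begin{lemma}\label{l_rect}
For each $\Phi\in\fI$ there is a set $\cl R\subseteq\cl D_1\times\cl D_2$ of
pairs of projections such that, for every weak* closed masa-bimodule
$\cl U$,
\begin{equation}\label{eq_pre}
\Phi^{-1}(\cl U)=\{T: QTP\in\cl U\mbox{ for all }(P,Q)\in\cl R\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cl R$ consist of the pairs of projections $(P,Q)$ for which
$Q\Phi(T)P=QTP$ for all $T$. The inclusion $\subseteq$ in (\ref{eq_pre}) is
then clear.

For the converse, we first describe $\Phi$ on Hilbert--Schmidt operators.
The functional $T\mapsto(\Phi(T)1,1)$ is weak* continuous, so it has the
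form $T\mapsto\sum_{i=1}^\infty(Tf_i,g_i)$ with $\sum_i\|f_i\|^2$ and
$\sum_i\|g_i\|^2$ finite. After a change on null sets, $f=(f_i)$ and
$g=(g_i)$ are square integrable functions from $X$ and $Y$ into $\ell^2$.
Put $h(x,y)=(f(x),g(y))$; then $h\in L^2(X\times Y)$. For
$u\in L^2(X\times Y)$, let $(T_u\xi)(y)=\int u(x,y)\xi(x)\,d\mu(x)$. For all
measurable $\alpha$ and $\beta$ we have
\begin{equation}\label{eq_h}
(\Phi(T_u)\chi_\alpha,\chi_\beta)=(\Phi(Q_\beta T_uP_\alpha)1,1)
=\int_{\alpha\times\beta}hu\;d(\mu\times\nu).
\end{equation}
With $u=1$ this gives $\Phi(T_1)=T_h$, whence $\Phi(T_h)=T_h$. With $u=h$ it
now shows that $h$ and $h^2$ have the same integral over every rectangle.
Thus $h\in\{0,1\}$ almost everywhere and, by (\ref{eq_h}),
$\Phi(T_u)=T_{hu}$ for all $u$.

Fix $N\in\bb N$, and partition the separable space $\ell^2$ into countably
many Borel sets of diameter at most $1/(3N)$. Taking preimages under $f$ and
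$g$, we obtain countable partitions $(\alpha_r)$ of
$X_N=\{x:\|f(x)\|\le N\}$ and $(\beta_s)$ of $Y_N=\{y:\|g(y)\|\le N\}$. If
$(x,y)$ and $(x',y')$ lie in $\alpha_r\times\beta_s$, then
$$|h(x,y)-h(x',y')|\le N\|f(x)-f(x')\|+N\|g(y)-g(y')\|<1.$$
So, on this rectangle, $h$ is almost everywhere equal to a constant
$\varepsilon_{r,s}\in\{0,1\}$. The identity
$$Q_{\beta_s}\Phi(T)P_{\alpha_r}=\varepsilon_{r,s}\,Q_{\beta_s}TP_{\alpha_r}$$
therefore holds for Hilbert--Schmidt operators $T$, and by their weak*
density for all $T$. In particular, $(P_{\alpha_r},Q_{\beta_s})\in\cl R$
when $\varepsilon_{r,s}=1$.

If now $T$ belongs to the right hand side of (\ref{eq_pre}), then
$Q_{\beta_s}\Phi(T)P_{\alpha_r}\in\cl U$ for all $r$ and $s$. The sums of
these operators over $r,s\le t$ converge weak* to $Q_{Y_N}\Phi(T)P_{X_N}$ as
$t\to\infty$, and the latter operators converge weak* to $\Phi(T)$ as
$N\to\infty$. Hence $\Phi(T)\in\cl U$.
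\end{proof}

Parts (i) and (ii) below are well known (see \cite[Section 3]{et}); we
include them since they follow at once from the lemma.

\begin{proposition}\label{p_I}
(i) Every $\Phi\in\fI$ leaves every weak* closed masa-bimodule invariant.

(ii) $\fI$ is a Boolean algebra of commuting idempotents.

(iii) If $\cl U$ is a reflexive masa-bimodule and $\Phi\in\fI$, then
$\Phi^{-1}(\cl U)$ is reflexive.
\end{proposition}

\begin{proof}
(i) The right hand side of (\ref{eq_pre}) contains $\cl U$.

(ii) Let $\Phi,\Psi\in\fI$. By (i), $\Phi$ leaves $\ker\Psi$ and
$\ran\Psi=\ker\Psi^\perp$ invariant, so it commutes with $\Psi$. Hence
$\Phi\Psi\in\fI$, and clearly $\id,\Phi^\perp\in\fI$.

(iii) Let $\cl S=\Phi^{-1}(\cl U)$, $T\in\Refl\cl S$ and $(P,Q)\in\cl R$.
For every $\xi\in H_1$, (\ref{eq_pre}) gives
$QTP\xi\in\overline{Q\cl SP\xi}\subseteq\overline{\cl U\xi}$. Thus
$QTP\in\Refl\cl U=\cl U$, and $T\in\cl S$ by (\ref{eq_pre}).
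\end{proof}

\begin{theorem}\label{th_masa}
For every weak* closed masa-bimodule $\cl U$ and all $\fI$-decomposable
masa-bimodules $\cl V_1,\dots,\cl V_k$,
$$\overline{\cl U+\cap_{j=1}^k\cl V_j}^{w^*}
=\cap_{j=1}^k\overline{\cl U+\cl V_j}^{w^*}.$$
This masa-bimodule is reflexive whenever $\cl U$ is.
\end{theorem}

\begin{proof}
By Proposition \ref{p_I} (i) and (ii), formula (\ref{eq_main}) holds with
$\fC=\fI$ and $\cl Y=\cl U$. If $\cl U$ is reflexive, its last term is an
intersection of reflexive spaces by Proposition \ref{p_I} (iii).
\end{proof}

For completeness, we verify that the theorem applies to the principal
example of \cite{et}, using the block decomposition given there.

\medskip

\noindent{\bf Example.} Let $\cl V$ be a weak* closed bimodule over two nest
algebras, with nests contained in $\cl D_1$ and $\cl D_2$. By the theorem of
J. A. Erdos and S. C. Power \cite{ep},
$$\cl V=\{T:(I-Q)TP=0\mbox{ for all }(P,Q)\in\cl L\},$$
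where $\cl L$ is the graph of an increasing map from the first nest to the
second. In particular, $\cl L$ is totally ordered coordinatewise. We show
that $\cl V$ is $\fI$-decomposable.

Choose a strongly dense sequence in $\cl L$, and let $\cl S_n$ be defined
like $\cl V$, but using only its first $n$ terms. The spaces $\cl S_n$ are
weak* closed and decrease to $\cl V$. For fixed $n$, list these $n$ terms,
together with $(0,0)$ and $(I,I)$, as
$(P_0,Q_0)\le\dots\le(P_{n+1},Q_{n+1})$. Put $E_r=P_r-P_{r-1}$ and
$F_r=Q_r-Q_{r-1}$, and define $\phi_n,\psi_n\in\fI$ by
$$\phi_n(T)=\sum_rF_rTE_r,\qquad\psi_n(T)=\sum_{r<s}F_rTE_s.$$
Then $\|\phi_n\|\le1$ and $\ran\phi_n+\ran\psi_n=\cl S_n$, which gives (a),
(b) and (d) of Definition \ref{d}. For (c), let $r<s$ and $(P,Q)\in\cl L$.
Either $P\le P_r$, so that $E_sP=0$, or $Q\ge Q_r$, so that $(I-Q)F_r=0$.
Hence $F_rTE_s\in\cl V$ for every $T$.

\medskip

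Finite intersections of bimodules as in the Example are said to have
\emph{finite width}. Theorem \ref{th_masa} thus contains the following
answer to Question \ref{q}, which is \cite[Corollary 3.7]{et}.

\begin{corollary}
The weak* closed sum of a reflexive masa-bimodule and a masa-bimodule of
finite width is reflexive.
\end{corollary}

\end{document}
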